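\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem*{Nota}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\cont}{cont}

\begin{document}

\begin{center}
{\bf\LARGE Resurgence of the Fatou coordinates\\[1.5ex]
by a linear differential equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of \'Ecalle and Dudko--Sauzin, the formal Fatou coordinate of a
simple parabolic germ is resurgent, and every branch of its Borel transform
grows at most exponentially in non-vertical directions. We give a short
self-contained proof. The Borel transform is read off from the solution of one
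homogeneous linear differential equation in a Banach space, for which the
origin is an ordinary point. The proof uses no convolution and no estimate on
the geometry of paths, and it gives the same exponential rate on all sheets.
\end{abstract}

\section{Resurgence and exponential bounds for the formal Fatou coordinate}

A holomorphic germ $F(w)=w+cw^2+O(w^3)$ with $c\neq0$ is called simple
parabolic. In the variable $z=-1/(cw)$ it becomes a germ at infinity
\[
f(z)=z+1+a(z),\qquad a(z)=-\rho z^{-1}+O(z^{-2})\in z^{-1}\C\{z^{-1}\},
\]
where $\rho\in\C$. Its dynamics is studied in the sectors
\[
\mathcal P^\pm_{R,\delta}
=\{\,z\in\C \mid |z|>R,\ |\arg(\pm z)|<\tfrac\pi2+\delta\,\},
\qquad R>0,\quad 0<\delta<\tfrac\pi2 .
\]

\begin{Def}
Two injective holomorphic functions $v^\pm\colon\mathcal P^\pm_{R,\delta}\to\C$
form a \emph{pair of Fatou coordinates} if each satisfies Abel's equation
$v\circ f=v+1$ wherever both sides are defined.
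\end{Def}

\begin{Nota}
We put $h(z)=a(z)+\rho\log\frac{f(z)}{z}$, with the principal logarithm. The
terms in $z^{-1}$ cancel, so $h\in z^{-2}\C\{z^{-1}\}$. We write
$\mathcal B\colon\sum_{n\ge0}c_nz^{-n-1}\mapsto\sum_{n\ge0}c_n\zeta^n/n!$
for the formal Borel transform, $\cont_\gamma$ for analytic continuation along
a path~$\gamma$, and $\Omega=\C\setminus2\pi i\Z^*$. Note that $0\in\Omega$.
\end{Nota}

For $v=z+\rho\Log z+\ph$, where $\Log$ is a branch of the logarithm, Abel's
equation reads
\begin{equation}\label{eq:abel}
\ph-\ph\circ f=h .
\end{equation}
Replacing $z$ by $z-1$ gives the form used in \cite{DS14}, namely
$\ph(z-1)=\ph(z+b(z))+b_1(z)$ with $b(z)=a(z-1)$ and $b_1(z)=h(z-1)$.

\begin{Th}\label{th:main}
\emph{(i)} There is exactly one $\tilde\ph\in z^{-1}\C[[z^{-1}]]$ which
solves~\eqref{eq:abel}.

\emph{(ii)} The series $\hat\ph=\mathcal B\tilde\ph$ converges in the disc
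$|\zeta|<2\pi$. It can be continued analytically along every path~$\gamma$
which starts at~$0$ and afterwards avoids $2\pi i\Z$.

\emph{(iii)} For each $\delta_0\in(0,\frac\pi2)$ there is $R_0>0$ with the
following property. Let $\gamma$ be a path as in \emph{(ii)} which ends at
$\zeta_*\in i\R$, or the constant path at $\zeta_*=0$. Then, for some $C_0>0$,
\begin{equation}\label{eq:bound}
\bigl|\cont_\gamma\hat\ph(\zeta_*+te^{i\theta})\bigr|\le C_0e^{R_0t}
\qquad(t\ge0,\ \theta\in I^+\cup I^-),
\end{equation}
where $I^+=[-\delta_0,\delta_0]$ and $I^-=\pi+I^+$.
\end{Th}

\noindent
This is Theorem~1 of \cite{DS14}, with the addition that $R_0$ does not depend
on~$\gamma$. We shall prove it for any $a\in z^{-1}\C\{z^{-1}\}$ and any
$h\in z^{-2}\C\{z^{-1}\}$. The idea is to stop the Laplace integral
of~$\hat\ph$ at a finite point~$\zeta$. The truncated integral
solves~\eqref{eq:abel} up to an error, and this error obeys a linear
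differential equation in~$\zeta$. We start from that equation and recover
$\hat\ph$ from its solution.

\medskip

Fix $\delta_0$. For $r>0$, let $X$ be the Banach algebra (without unit) of the
series
\[
u=\sum_{n\ge0}u_nz^{-n-1}\quad\text{with}\quad
\|u\|=\sum_{n\ge0}|u_n|r^{-n-1}<\infty .
\]
We have $|u(z)|\le\|u\|$ for $|z|\ge r$. Since the norm of a convergent series
tends to~$0$ as $r\to\infty$, we can choose $r$ so that $a,h\in X$ and
\begin{equation}\label{eq:r}
\|a\|<\cos\delta_0 .
\end{equation}
Put $\lambda(u)=u_0$ and $Su=zu-\lambda(u)$, so that
$\|Su\|+|\lambda(u)|=r\|u\|$. Our differential equation, for an $X$-valued
unknown $U(\zeta)$, is
\begin{equation}\label{eq:ode}
U'=A(\zeta)U,\qquad A(\zeta)u=Su+\lambda(u)\,q(\zeta),\qquad
q(\zeta)=\frac{e^{-\zeta a}-1}{e^\zeta-1}.
\end{equation}
The numerator $\sum_{k\ge1}(-\zeta a)^k/k!$ of~$q$ is an entire $X$-valued
function which vanishes at~$0$. Hence $q$ and $A$ are holomorphic on all
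of~$\Omega$, and
\begin{equation}\label{eq:A}
\|A(\zeta)\|\le r\max\{1,\|q(\zeta)\|\},\qquad
\|q(\zeta)\|\le\frac{e^{\|a\|\,|\zeta|}-1}{|e^\zeta-1|}\quad(\zeta\ne0).
\end{equation}
We recall Cauchy's theorem on linear equations, with its usual proof.

\begin{Lm}\label{lm:cauchy}
Let $D\subset\Omega$ be open and convex, $\zeta_0\in D$ and $u\in X$.
Then~\eqref{eq:ode} has a unique holomorphic solution on~$D$ with
$U(\zeta_0)=u$. If $\|A\|\le M$ on a segment $[\zeta_0,\zeta]\subset D$, then
$\|U(\zeta)\|\le e^{M|\zeta-\zeta_0|}\|u\|$.
\end{Lm}

\begin{proof}
The functions $U_0=u$, $U_{k+1}(\zeta)=\int_{\zeta_0}^\zeta AU_k\,d\xi$ satisfy
$\|U_k(\zeta)\|\le\|u\|(M|\zeta-\zeta_0|)^k/k!$. So $\sum U_k$ converges
locally uniformly to a solution with the stated bound. It is unique because
the equation determines its Taylor series at~$\zeta_0$.
\end{proof}

From now on, $U$ is the solution with $U(0)=h$. By Lemma~\ref{lm:cauchy} it is
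holomorphic for $|\zeta|<2\pi$ and, passing from disc to disc, it continues
along every path in~$\Omega$. Since $\lambda(h)=0$, the function
\begin{equation}\label{eq:psi}
\psi(\zeta)=\frac{\lambda(U(\zeta))}{1-e^{-\zeta}}
\end{equation}
is regular at the origin, and so it has both properties claimed for~$\hat\ph$
in~(ii). Parts (i) and (ii) therefore follow from the next lemma.

\begin{Lm}\label{lm:key}
For $[0,\zeta]\subset\Omega$, let
$\Phi_\zeta(z)=\int_0^\zeta e^{-\xi z}\psi(\xi)\,d\xi$. Then
\begin{equation}\label{eq:key}
\Phi_\zeta(z)-\Phi_\zeta(f(z))=h(z)-e^{-\zeta z}\,U(\zeta)(z)
\qquad(|z|\ge r).
\end{equation}
Moreover, $\tilde\ph=\sum_{n\ge0}\psi^{(n)}(0)z^{-n-1}$ is the only solution
of~\eqref{eq:abel} in $z^{-1}\C[[z^{-1}]]$. Thus $\hat\ph=\psi$.
\end{Lm}

\begin{proof}
Evaluate~\eqref{eq:ode} at~$z$. As $(1-e^{-\zeta})(q-1)=e^{-\zeta(1+a)}-1$, we
find
\[
\partial_\zeta U-zU=(q-1)\lambda(U)=\bigl(e^{-\zeta(1+a(z))}-1\bigr)\psi,
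\]
that is,
$\partial_\zeta(e^{-\zeta z}U)=(e^{-\zeta f(z)}-e^{-\zeta z})\psi$.
Integration from $0$ to~$\zeta$ gives~\eqref{eq:key}.

Take $\zeta=1$. Repeated integration by parts shows that $\Phi_1$ has the
asymptotic expansion~$\tilde\ph$ at infinity in the sector $|\arg z|\le\pi/4$.
Let $z\to+\infty$ on the real axis. Then $f(z)=z+O(1)$ lies in this sector, so
the left side of~\eqref{eq:key} has the expansion $\tilde\ph-\tilde\ph\circ f$.
The right side is $h(z)+O(e^{-z})$. Hence $\tilde\ph$ solves~\eqref{eq:abel}.

Finally, if a formal series $\chi$ has leading term $\kappa z^{-n}$ with
$n\ge1$ and $\kappa\neq0$, then $\chi-\chi\circ f$ has leading term
$n\kappa z^{-n-1}\ne0$. This gives uniqueness. In particular $\psi$ does not
depend on the choice of~$r$.
\end{proof}

We now prove~\eqref{eq:bound} for $\theta\in I^+$, with $R_0=r$. The closed
sector formed by the points $\zeta=\zeta_*+te^{i\theta}$ meets $i\R$ only at its
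vertex, so it has a convex open neighbourhood in~$\Omega$. By
Lemma~\ref{lm:cauchy}, $\cont_\gamma U$ is holomorphic on the sector, and
by~\eqref{eq:psi} so is $\cont_\gamma\hat\ph$. There we have
$\RE\zeta\ge t\cos\delta_0$, hence \eqref{eq:r} and~\eqref{eq:A} give
\[
\|q(\zeta)\|\le\frac{e^{\|a\|(|\zeta_*|+t)}}{e^{t\cos\delta_0}-1}
\longrightarrow0\qquad(t\to\infty).
\]
Choose $T$ so that $\|A(\zeta)\|\le r$ and $|1-e^{-\zeta}|\ge\frac12$ for
$t\ge T$. On the compact part $t\le T$ of the sector, $\|\cont_\gamma U\|$ and
$|\cont_\gamma\hat\ph|$ are bounded by a constant~$C$. For $t\ge T$, we apply
Lemma~\ref{lm:cauchy} from $\zeta_0=\zeta_*+Te^{i\theta}$ and get
\[
|\cont_\gamma\hat\ph(\zeta)|\le2r\,\|\cont_\gamma U(\zeta)\|
\le2rC\,e^{r(t-T)} ,
\]
as required.

For $\theta\in I^-$ we reverse the dynamics, as in \cite{DS14}. Put
\[
f^\sharp(z)=-f^{-1}(-z)=z+1+O(z^{-1}),\qquad
h^\sharp(z)=h\bigl(f^{-1}(-z)\bigr)=O(z^{-2}).
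\]
Substituting $f^{-1}(-z)$ for $z$ in~\eqref{eq:abel} shows that
$-\tilde\ph(-z)$ solves $\ph-\ph\circ f^\sharp=h^\sharp$. Its Borel transform
is $\hat\ph(-\zeta)$. The bound just proved, applied to $(f^\sharp,h^\sharp)$
and the path~$-\gamma$, is thus~\eqref{eq:bound} for $\theta\in I^-$, with a
rate $r^\sharp$ independent of~$\gamma$. Taking $R_0=\max\{r,r^\sharp\}$ ends
the proof of Theorem~\ref{th:main}.\qed

\begin{Rem}
The statement goes back to \'Ecalle \cite{Eca81}, who gave the details for
$\rho=0$; see also \cite{Sau06} and \cite[\S34]{Sau14}. The closest earlier
work, and the simplest complete proof known to us for arbitrary~$\rho$, is that
of Dudko and Sauzin \cite{DS14}. Besides the reversal of the dynamics, we owe to
it the observation that the growth of $e^\zeta-1$ absorbs a factor
$e^{\mu|\zeta|}$ with $\mu$ small. Proving resurgence through a differential
equation in the Borel plane is a known method for linear differential systems
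(see \cite[\S2.4]{LR}). Trading an integral kernel for the backward shift~$S$
is the shift realization of linear systems theory (see \cite{Fuh}). We have not
found equation~\eqref{eq:ode}, or its interpretation~\eqref{eq:key}, in the
literature on parabolic germs.
\end{Rem}

\begin{Rem}
The two proofs are related as follows. Since
$\lambda(e^{\zeta S}u)=\mathcal Bu(\zeta)$, variation of constants
in~\eqref{eq:ode} gives
\[
(e^\zeta-1)\hat\ph(\zeta)=\mathcal Bb_1(\zeta)
+\int_0^\zeta\mathcal B(e^{-\xi b}-1)(\zeta-\xi)\,\hat\ph(\xi)\,d\xi ,
\]
which is the Volterra equation solved by iteration in \cite{DS14}. Its integral
runs over the whole path, its kernel is unbounded, and the divisor $e^\zeta-1$
vanishes at the starting point. The argument there accordingly estimates
convolution powers and the kernel, bounds the iterates on a class of paths
depending on four parameters, and then fits a given path into such a class.
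These steps have no counterpart above. All that matters about~$\gamma$ is stored
in the vector $\cont_\gamma U(\zeta_*)$, while the single quotient~$q$ accounts
both for the regularity at~$0$ and for the bound at infinity.
\end{Rem}

\section{Borel--Laplace sums and Fatou coordinates}

Identity~\eqref{eq:key} also shows that the sums of~$\tilde\ph$ solve Abel's
equation. We keep $\delta_0$, $r$ and~$R_0$ as above, and
$h=a+\rho\log(f/z)$. By~\eqref{eq:bound} for the constant path, the integral
$\int_0^{e^{i\theta}\infty}e^{-z\zeta}\hat\ph(\zeta)\,d\zeta$ is holomorphic in
$\Pi^\theta=\{\RE(ze^{i\theta})>R_0\}$ for $\theta\in I^\pm$. Rotating the ray
of integration shows that these integrals glue into two functions $\ph^\pm$,
defined on $\bigcup_{\theta\in I^\pm}\Pi^\theta$. Let $\Log^\pm$ be a branch of
the logarithm on $\{|\arg(\pm z)|<\pi\}$.

\begin{Th}
If $0<\delta<\delta_0$ and $R$ is large enough, then
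$v^\pm=z+\rho\Log^\pm z+\ph^\pm$ is a pair of Fatou coordinates on
$\mathcal P^\pm_{R,\delta}$.
\end{Th}

\begin{proof}
For $|\arg\zeta|\le\delta_0$ we have $\|a\|\,|\zeta|\le\RE\zeta$, so
$\|q\|\le1$ and $\|A\|\le r$ by~\eqref{eq:A}. By Lemma~\ref{lm:cauchy}, the last
term of~\eqref{eq:key} has modulus at most $\|h\|e^{r|\zeta|-\RE(\zeta z)}$.
Letting $\zeta\to\infty$ in a direction $\theta\in I^+$, we see that $\ph^+$
satisfies~\eqref{eq:abel} whenever $z,f(z)\in\Pi^\theta$. The same argument for
$(f^\sharp,h^\sharp)$, whose sum is $-\ph^-(-z)$, gives the same conclusion for
$\ph^-$, with $\theta\in I^-$ and $|z|$ large.

For each $z\in\mathcal P^\pm_{R,\delta}$ there is $\theta\in I^\pm$ with
$\RE(ze^{i\theta})\ge|z|\sin(\delta_0-\delta)$. If $R$ is large, then $z$ and
$f(z)$ lie in~$\Pi^\theta$, so $v^\pm$ satisfies Abel's equation at~$z$.
Moreover $|(\ph^\pm)'(z)|\le C_0(\RE(ze^{i\theta})-R_0)^{-2}$, so
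$\sup|(v^\pm)'-1|$ over $\mathcal P^\pm_{R,\delta}$ tends to~$0$ as
$R\to\infty$. Any two points $z_1,z_2$ of this sector are joined inside it by a
circular arc and a radial segment of total length at most $K|z_1-z_2|$, where
$K$ depends only on~$\delta$. Hence $v^\pm$ is injective once this supremum is
less than $1/K$.
\end{proof}

\begin{Rem}
For the uniqueness of $v^\pm$ up to constants and for the horn maps, see
\cite[\S2]{DS14}. The singularities of~$\hat\ph$, which encode the
\'Ecalle--Voronin invariants, are determined in \cite{Eca81,DS15}, and we do not
reprove those results. We only note that $A$ has at most a simple pole at each
$\omega\in2\pi i\Z^*$. Its residue $u\mapsto\lambda(u)(e^{-\omega a}-1)$ has rank
at most one and trace~$\rho\omega$. In view of~\eqref{eq:psi}, this agrees with
the exponent $\rho\omega-1$ found in \cite{DS15}.
\end{Rem}

\begin{thebibliography}{Eca81}

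\bibitem[DS14]{DS14}
A.~Dudko, D.~Sauzin, The resurgent character of the Fatou coordinates of a
simple parabolic germ, \emph{C. R. Acad. Sci. Paris, Ser.~I} 352 (2014),
255--261; arXiv:1307.8093.

\bibitem[DS15]{DS15}
A.~Dudko, D.~Sauzin, On the resurgent approach to \'Ecalle--Voronin's
invariants, \emph{C. R. Acad. Sci. Paris, Ser.~I} 353 (2015), 265--271;
arXiv:1307.8095.

\bibitem[Eca81]{Eca81}
J.~\'Ecalle, \emph{Les fonctions r\'esurgentes, Vol.~2: Les fonctions
r\'esurgentes appliqu\'ees \`a l'it\'eration}, Publ. Math. Orsay 81.06, 1981.

\bibitem[Fuh81]{Fuh}
P.~A.~Fuhrmann, \emph{Linear Systems and Operators in Hilbert Space},
McGraw-Hill, 1981.

\bibitem[LR10]{LR}
M.~Loday-Richaud, P.~Remy, Resurgence, Stokes phenomenon and alien derivatives
for level-one linear differential systems, arXiv:1006.2613.

\bibitem[Sau06]{Sau06}
D.~Sauzin, Resurgent functions and splitting problems, 2006; arXiv:0706.0137.

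\bibitem[Sau14]{Sau14}
D.~Sauzin, Introduction to 1-summability and resurgence, arXiv:1405.0356.

\end{thebibliography}

\end{document}
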